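\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Aperiodic colorings of almost linear complexity]{Strongly aperiodic colorings of almost linear complexity on trees and cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much factor complexity is needed to break all symmetries of a regular tree. A strongly aperiodic coloring has superlinear complexity, and every superlinear bound can be met. The same threshold holds for all non-elementary cubulated hyperbolic groups. For an infinite virtually compact special group, the least exponent of complexity is $2$ if the group is virtually a direct product of two infinite groups, and $1$ otherwise. We also construct a coloring of linear complexity whose quotient graph is the whole tree.
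\end{abstract}

\maketitle

\section{Introduction}

The factor complexity of an infinite word counts its subwords of each length. By the theorem of Morse and Hedlund \cite{MH}, a word which is not eventually periodic has more than $n$ subwords of length $n$. The planar version is the subject of Nivat's conjecture. Epifanio, Koskas and Mignosi \cite{EKM} proved that a coloring of $\Z^2$ without a period has more than $n^2/144$ patterns on the $n\times n$ square, and Cyr and Kra \cite{CK} raised this to $n^2/2$. On the line and in the plane, then, aperiodicity costs a number of patterns proportional to the volume of the window.

Kim and Lim \cite{KL} began the corresponding theory on the $d$-regular tree $T$. Throughout, $d\ge3$. A \emph{coloring} is a map $\phi$ from the vertex set $VT$ to a finite alphabet. Write $\B_n(u)$ for the ball of radius $n$ about $u$ in the path metric $\dd$. Two balls are \emph{equivalent} if an automorphism of $T$ carries one to the other, respecting centers and colors. The class $[\B_n(u)]$ is a \emph{colored $n$-ball}, and the number $b_\phi(n)$ of these classes is the \emph{factor complexity}. The \emph{quotient graph} is the quotient of $T$ by the group of color-preserving automorphisms.

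Bounded complexity means that the quotient graph is finite. If $b_\phi(n)=n+2$, the quotient graph is a ray or a line, possibly with loops \cite{KL}, and these Sturmian colorings are classified in \cite{KL2}. Kim, Lee, Lim and Sim \cite{KLLS} showed that when $b_\phi(n)=n+c$ for large $n$, it is a line or a ray attached to a finite graph. Colorings with other growth rates were constructed by Lee and Lim \cite{LL}.

Thus Sturmian and quasi-Sturmian colorings keep a very large group of symmetries. This leaves open the counterpart of the bounds on $\Z$ and $\Z^2$: how many colored balls does it take to remove all symmetry?

\begin{defn}
The \emph{hull} $\Omega_\phi$ is the compact set of colorings all of whose colored balls occur in $\phi$. We call $\phi$ \emph{strongly aperiodic} if no element of $\Omega_\phi$ is preserved by a nontrivial automorphism. We call $\phi$ \emph{uniformly recurrent} if each of its colored balls occurs inside every sufficiently large ball.
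\end{defn}

The volume of a ball in $T$ is exponential in the radius, so the Euclidean results suggest an exponential answer. Our first theorem gives the exact threshold, which is far smaller.

\begin{thm}[Complexity of strongly aperiodic colorings]\label{Thm:tree}
For a function $f:\mathbb N\to\mathbb R$, the following are equivalent.
\begin{enumerate}
\item Some strongly aperiodic coloring $\phi$ of $T$ satisfies $b_\phi(n)\le f(n)$ for all large $n$.
\item $f(n)/n\to\infty$.
\end{enumerate}
The coloring in (1) can be chosen uniformly recurrent, over an alphabet independent of $f$.
\end{thm}

For instance, $n\log\log n$ colored balls suffice. At linear complexity some coloring in the hull must have a symmetry, but $\phi$ itself need not have one.

\begin{thm}[Quotient graphs of colorings of linear complexity]\label{Thm:linear}
There is a uniformly recurrent coloring $\phi$ of $T$, with $b_\phi(n)\le16dn$ for all $n\ge1$, whose quotient graph is $T$ itself. The differences $b_\phi(n+1)-b_\phi(n)$ are unbounded.
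\end{thm}

So the one-dimensional structure found in \cite{KL,KLLS} does not extend to linear complexity. Cassaigne's theorem that words of linear complexity have bounded first differences \cite{Ca} also fails on trees.

The definitions above make sense on the Cayley graph of a finitely generated group $G$, with left translations in place of automorphisms. A coloring is then strongly aperiodic when $G$ acts freely on its hull. Such colorings exist on every $G$, by a theorem of Gao, Jackson and Seward \cite{GJS} which answered a question of Glasner and Uspenskij \cite{GU}. Other constructions appear in \cite{ABT} and, for hyperbolic groups, in \cite{CGR}. We know of no earlier example of subexponential complexity on a non-elementary hyperbolic group.

Our third theorem explains the difference between the tree and the plane. Recall that $G$ is \emph{virtually compact special} if it has a finite index subgroup which is the fundamental group of a compact special cube complex \cite{HW}. The class contains all right-angled Artin and Coxeter groups. By Agol's theorem \cite{Ag} it also contains every hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex.

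\begin{thm}[Dichotomy for special groups]\label{Thm:special}
Let $G$ be virtually compact special, infinite and not virtually cyclic.
\begin{enumerate}
\item If no finite index subgroup of $G$ is a direct product of two infinite groups, then Theorem~\ref{Thm:tree} holds with $G$ in place of $T$.
\item Otherwise, every strongly aperiodic coloring of $G$ has $\liminf b_\phi(n)/n^2>0$. If $f(n)/n^2\to\infty$, then some uniformly recurrent, strongly aperiodic coloring of $G$ has $b_\phi(n)\le f(n)$ for all large $n$.
\end{enumerate}
\end{thm}

Case (1) includes the fundamental groups of closed hyperbolic surfaces and $3$-manifolds. It also includes every non-cyclic right-angled Artin group whose defining graph is not a join. Hence a subgroup $\Z^2$ does not by itself force quadratic complexity. The lower bound in (2) holds for any product of two finitely generated groups that each contain an element of infinite order (Theorem~\ref{Thm:product}). We do not determine which groups in case (2) attain $O(n^2)$. For $\Z^r$ with $r\ge3$, aperiodic uniformly recurrent colorings of complexity below the volume are due to Cassaigne \cite{Ca2}.

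Our colorings are built from periodic layers, as are the Toeplitz colorings of residually finite groups \cite{CP}. In a layer we want a finite quotient of the group to act freely on short elements without creating many colored balls. We achieve this by switching the quotient off near the marked vertices of the layer, so that a ball cannot see the quotient until its radius is huge. Spacing the layers far apart then keeps the complexity just above linear, a device familiar from words (see \cite{PS}).

Section~\ref{Sec:lower} contains the lower bounds. The construction is given in Section~\ref{Sec:upper}, where Theorem~\ref{Thm:tree} is proved. Theorems~\ref{Thm:linear} and~\ref{Thm:special} are proved in Sections~\ref{Sec:linear} and~\ref{Sec:special}.

\section{Lower bounds for strongly aperiodic colorings}\label{Sec:lower}

We first fix notation for a finitely generated group $G$. Let $|g|$ be the word length and $\B_n=\B_n(1)$. For a coloring $x$ put $x^g(w)=x(gw)$, which is a right action of $G$. A \emph{subshift} is a nonempty closed invariant set $\Omega$ of colorings, and $b_\Omega(n)$ is the number of restrictions to $\B_n$ of its elements. The hull $\Omega_\phi$ is the orbit closure of $\phi$, and $b_{\Omega_\phi}=b_\phi$.

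\subsection{The superlinear bound}
Here $\phi$ is a coloring either of $T$ or of an infinite finitely generated group. In the second case, ``automorphism'' means left translation. As in \cite{KL}, a colored $n$-ball is \emph{special} if it extends to at least two colored $(n+1)$-balls.

\begin{lem}\label{Lem:wave}
Let $r\le n$ and let $[\B_n(u)]$ be special. If the $(n-r)$-balls centered at the vertices of $\B_{2r}(u)$ are pairwise inequivalent, then
\[
b_\phi(n+r+1)-b_\phi(n-r)\ge|\B_r(u)|.
\]
\end{lem}

\begin{proof}
Choose an automorphism $\gamma$ which preserves colors on $\B_n(u)$ and satisfies $[\B_{n+1}(\gamma u)]\ne[\B_{n+1}(u)]$. Let $w\in\B_r(u)$. Then $w$ and $\gamma w$ have the same colored $(n-r)$-ball.

Suppose an automorphism $\delta$ sends $w$ to $\gamma w$ and preserves colors on $\B_{n+r+1}(w)$. The vertex $u'=\delta^{-1}\gamma u$ is within $r$ of $w$, so $u'\in\B_{2r}(u)$ and $[\B_{n+1}(u')]=[\B_{n+1}(\gamma u)]$. In particular $[\B_n(u')]=[\B_n(u)]$. The hypothesis gives $u'=u$, contrary to the choice of $\gamma$.

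Hence each of the $|\B_r(u)|$ distinct classes $[\B_{n-r}(w)]$ has at least two extensions of radius $n+r+1$.
\end{proof}

\begin{prop}\label{Prop:superlinear}
A strongly aperiodic coloring of $T$, or of an infinite finitely generated group which is not virtually cyclic, satisfies $b_\phi(n)/n\to\infty$.
\end{prop}

\begin{proof}
There is a special $n$-ball for every $n$. Otherwise $b_\phi(n+1)=b_\phi(n)$ and the quotient graph is finite (see \cite{KL}; the argument for groups is the same).

Fix $r$. For large $m$, any two distinct vertices at distance at most $4r$ have inequivalent $m$-balls. If not, compactness would produce a coloring in $\Omega_\phi$ with a nontrivial symmetry. Lemma~\ref{Lem:wave} therefore applies for all large $n$, and
\[
\liminf_{n\to\infty}\frac{b_\phi(n)}n\ge\frac{|\B_r|}{2r+1}.
\]
The right side is unbounded in $r$. This is clear for $T$, and an infinite group of linear growth is virtually cyclic \cite{WD}.
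\end{proof}

\subsection{The quadratic bound for direct products}
In analogy with \cite{BL}, call a subgroup $N\le G$ \emph{expansive} for a subshift $\Omega$ if, for some $m$, every $x\in\Omega$ is determined by its restriction to $N\B_m$. The first step of the next proof adapts the counting of ambiguous extensions used on $\Z^2$ in \cite{CK}.

\begin{prop}\label{Prop:normal}
Let $G$ act freely on a subshift $\Omega$ with $\liminf b_\Omega(n)/n^2=0$. Then every infinite, finitely generated normal subgroup $N$ of $G$ is expansive.
\end{prop}

\begin{proof}
Let $U_k$ be the $k$-ball for a word metric on $N$, so that $U_k\subset\B_{Ck}$ for some integer $C$. Choose $k$ with $b_\Omega((C+1)k)<k^2/2$. Let $p(m)$ be the number of patterns of $\Omega$ on $U_k\B_m$. Since $p(k)<k^2/2$, there is $m<k$ with $p(m+1)-p(m)<k/2$.

Let $\mathcal F$ be the set of patterns on $U_k\B_{m+1}$ which share their restriction to $U_k\B_m$ with another such pattern. Then $|\mathcal F|\le2(p(m+1)-p(m))<k$.

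Call $x\in\Omega$ \emph{ambiguous} if some $y\in\Omega$ agrees with $x$ on $N\B_m$ but not on $N\B_{m+1}$. This property is $N$-invariant. Let $i_l(x)$ be the number of distinct restrictions to $N\B_l$ of the colorings $x^\nu$, $\nu\in N$.

\emph{Step 1: if $x$ is ambiguous, then $i_{m+1}(x)<k$.} Take $y$ as above, and let $\Delta$ be the nonempty set of $\nu\in N$ for which $x$ and $y$ differ on $\nu\B_{m+1}$. If $\dd_N(\nu,\Delta)\le k$, the patterns of $x^\nu$ and $y^\nu$ both lie in $\mathcal F$.

The number of restrictions of members of $\mathcal F$ to $U_j\B_{m+1}$ is non-decreasing in $j\in[0,k]$ and lies between $1$ and $k-1$. So there is $j<k$ such that members of $\mathcal F$ which agree on $U_j\B_{m+1}$ also agree on $U_{j+1}\B_{m+1}$. Consequently no $\nu$ has $\dd_N(\nu,\Delta)=j+1$. It follows that $\dd_N(\nu,\Delta)\le j$ for all $\nu\in N$, and the pattern of every $x^\nu$ lies in $\mathcal F$.

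Now suppose $x^\nu$ and $x^{\nu'}$ agree on $U_j\B_{m+1}$. By the choice of $j$, so do $x^{\nu s}$ and $x^{\nu's}$ for every $s\in U_1$. By induction $x^\nu$ and $x^{\nu'}$ agree on $N\B_{m+1}$. Thus $i_{m+1}(x)\le|\mathcal F|<k$.

\emph{Step 2: no coloring is ambiguous.} For $s\in\B_1$, normality gives $sN\B_m\subset N\B_{m+1}$, and $(x^s)^\nu=(x^{s\nu s^{-1}})^s$. Hence $i_m(x^s)\le i_{m+1}(x)$. If $x^s$ is not ambiguous, then $i_{m+1}(x^s)=i_m(x^s)$. If it is ambiguous, Step~1 applies. In both cases $i_{m+1}(x)<k$ implies $i_{m+1}(x^s)<k$.

Suppose $x$ is ambiguous. Then $i_{m+1}(x^g)<k$ for every $g\in G$. Let $N_0$ be the intersection of the subgroups of $N$ of index less than $k$. It has finite index in $N$ and is normal in $G$. It fixes the restriction of each $x^g$ to $N\B_{m+1}$, so $x(g\nu)=x(g)$ for all $g\in G$ and $\nu\in N_0$. By normality the infinite group $N_0$ fixes $x$, a contradiction.

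Therefore two colorings $x,y\in\Omega$ which agree on $N\B_m$ agree on $N\B_{m+1}$. Then $x^s$ and $y^s$ agree on $N\B_m$ for every $s\in\B_1$, and induction gives $x=y$.
\end{proof}

\begin{thm}\label{Thm:product}
Let $G$ be finitely generated, with a finite index subgroup $G_1\times G_2$ in which each $G_i$ contains an element $a_i$ of infinite order. Then every strongly aperiodic coloring of $G$ has $\liminf b_\phi(n)/n^2>0$.
\end{thm}

\begin{proof}
Suppose not, and let $\Omega=\Omega_\phi$. Let $L\le G$ be finitely generated and expansive, with constant $m$. Sending $x$ to the coloring $\ell\mapsto x^\ell|_{\B_m}$ identifies $\Omega$ with a subshift $\Omega_L$ over $L$, on which $L$ acts freely. Since $b_{\Omega_L}(k)\le b_\Omega(Ck+m)$ for some $C$, we have $\liminf b_{\Omega_L}(k)/k^2=0$. By Proposition~\ref{Prop:normal}, each infinite finitely generated normal subgroup of $L$ is expansive for $\Omega_L$, and hence for $\Omega$.

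Finite index subgroups are expansive, and so is every subgroup containing an expansive one. Thus the following subgroups are expansive, one after another:
\[
G_1\times G_2,\qquad G_2,\qquad\langle a_1\rangle\times G_2,\qquad\langle a_1\rangle,\qquad L=\langle a_1\rangle\times\langle a_2\rangle.
\]
For some $k$, the subshift $\Omega_L$ over $\Z^2$ has at most $k^2/144$ patterns on the $k\times k$ square. By the theorem of \cite{EKM} quoted in the introduction, its elements have nonzero periods. This contradicts freeness.
\end{proof}

\section{Colorings of almost linear complexity}\label{Sec:upper}

This section contains the main construction. We say that a coloring $\phi$ of a group \emph{detects} $g$ if there is a finite set $W$ such that
\[
\text{for every $h$ there is $w\in W$ with }\phi(hgw)\ne\phi(hw).
\]
By compactness this holds exactly when $g$ fixes no point of $\Omega_\phi$. So $\phi$ is strongly aperiodic if and only if it detects every $g\ne1$. If it detects a power of $g$, then it detects $g$.

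\subsection{Cut-offs and markers}

\begin{defn}\label{Def:cutoff}
A finitely generated group $H$ \emph{admits cut-offs} if there are a residually finite group $A\ge H$, an epimorphism $\chi:H\to\Z$ and an integer $D\ge1$ with $|\chi(h)|\le D|h|$, such that for every $J\subset\Z$ there is a map $c_J:\Z\times H\to A$ with the following properties.
\begin{enumerate}
\item[(C1)] $c_J(t,gh)=c_J(t,g)\,c_J(t+\chi(g),h)$.
\item[(C2)] If $J+L=J$ for an integer $L$, then $c_J(t+L,g)=c_J(t,g)$.
\item[(C3)] $c_J(t,g)=g$ if the integer interval $[t-D|g|,t+D|g|]$ is contained in $J$, and $c_J(t,g)=1$ if this interval is disjoint from $J$.
\end{enumerate}
\end{defn}

\begin{exam}[free groups]\label{Ex:free}
Let $H$ be free of finite rank. Let $\chi$ send one basis element to $1$ and the others to $0$. For a basis element $s$ put $c_J(t,s)=s$ if $t\in J$ and $c_J(t,s)=1$ otherwise, and extend by (C1). Then $H$ admits cut-offs with $A=H$ and $D=1$. The case $H=\Z$ is included.
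\end{exam}

Assume that $H$ admits cut-offs. For $e\ge0$ let $P_e$ be the set of odd multiples of $2^e$. These sets partition $\Z\setminus\{0\}$.

\begin{lem}\label{Lem:marker}
Let $e\ge0$ and let $\rho:A\to Q$ be a homomorphism to a finite group. There are a set $M\subset\chi^{-1}(P_e)$ and a map $\theta:H\to Q$ such that the following hold for all $h\in H$.
\begin{enumerate}
\item The set $h^{-1}M$ depends only on $\theta(h)$ and on $\chi(h)\bmod2^{e+1}$.
\item If $2^e\ge16Dn$, then $M\cap h\B_n$ is either empty or equal to $\chi^{-1}(P_e)\cap h\B_n$.
\item If $\rho(g)\ne1$, $8D|g|<2^e$ and $\operatorname{dist}(\chi(h),P_e)\ge2^e/4$, then there is $w$ with $|w|\le2^{e+1}|Q|$ such that $hw\in M$ and $hgw\notin M$.
\end{enumerate}
\end{lem}

We call $M$ the \emph{marker} of \emph{level} $e$ associated with $\rho$.

\begin{proof}
Let $J=\{t:\operatorname{dist}(t,P_e)>2^e/8\}$. By (C1) and (C2), the formula
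\[
(t,a)\cdot h=\bigl(t+\chi(h),\;a\,\rho(c_J(t,h))\bigr)
\]
defines a right action of $H$ on the finite set $(\Z/2^{e+1}\Z)\times Q$. Write $\sigma(h)=(0,1)\cdot h$, and let $\theta(h)$ be its second coordinate. Fix $h_0$ with $\chi(h_0)=2^e$ and put $M=\{h:\sigma(h)=\sigma(h_0)\}$. Part (1) follows from $\sigma(hw)=\sigma(h)\cdot w$.

(2) Suppose $h_1\in M\cap h\B_n$. Every element of $h\B_n$ is $h_1u$ with $|u|\le2n$, so $D|u|\le2^e/8$. Since $\chi(h_1)\in P_e$, (C3) gives $c_J(\chi(h_1),u)=1$. Thus $\theta(h_1u)=\theta(h_0)$, and $h_1u\in M$ if and only if $\chi(h_1u)\in P_e$.

(3) Here (C3) gives $c_J(\chi(h),g)=g$, so $\theta(hg)=\theta(h)\rho(g)\ne\theta(h)$. The points $\sigma(h)$ and $\sigma(h_0)$ lie in one orbit, of size at most $2^{e+1}|Q|$. Hence some $w$ of at most this length has $\sigma(h)\cdot w=\sigma(h_0)$. As $w$ acts by a permutation, $\sigma(hg)\cdot w\ne\sigma(h_0)$.
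\end{proof}

\begin{prop}\label{Prop:construction}
Let $H$ admit cut-offs, and let $\omega:\mathbb N\to[1,\infty)$ tend to infinity. There is a strongly aperiodic coloring $\phi:H\to\{0,1\}$ with $b_\phi(n)\le64Dn\,\omega(n)$ for all $n\ge1$.
\end{prop}

\begin{proof}
For $k\ge1$ choose a finite quotient $\rho_k:A\to Q_k$ with $\rho_k(g)\ne1$ for all $g\in H$ with $0<|g|\le k$. Choose integers $e_k$ growing so fast that $e_{k+1}\ge e_k+3$, $2^{e_k}>8Dk$, and
\begin{equation}\label{Eq:sparse}
\omega(n)\ge|Q_1|^2\cdots|Q_k|^2\qquad\text{whenever }16Dn>2^{e_k}.
\end{equation}
Let $M_k$ and $M_k'$ be the markers of levels $e_k$ and $e_k+1$ associated with $\rho_k$. Let $\phi$ be the indicator function of the union of all these markers.

\emph{Complexity.} Fix $n\ge1$ and let $L$ be the least power of $2$ with $L\ge16Dn$. Call a marker of level $e$ \emph{low} if $2^e<L$, and \emph{high} otherwise. By Lemma~\ref{Lem:marker}(1), the sets $h^{-1}M$ for all low markers are determined by $\chi(h)\bmod L$ and their values $\theta(h)$. By \eqref{Eq:sparse} these data take at most $L\,\omega(n)$ values.

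The high markers lie over pairwise disjoint subsets of $L\Z$, and $\chi(h\B_n)$ contains at most one multiple of $L$. By Lemma~\ref{Lem:marker}(2), their union meets $h\B_n$ either in the empty set or in $\chi^{-1}(L\Z)\cap h\B_n$. So one further bit determines the colored ball, and
\[
b_\phi(n)\le2L\,\omega(n)\le64Dn\,\omega(n).
\]

\emph{Aperiodicity.} The distance between $P_e$ and $P_{e+1}$ is $2^e$. Hence every integer is at distance at least $2^e/4$ from $P_e$, or at distance at least $2^{e+1}/4$ from $P_{e+1}$. By Lemma~\ref{Lem:marker}(3) there is a finite set $W_k$ such that, for $0<|g|\le k$ and every $h\in H$,
\begin{equation}\label{Eq:separate}
hw\in M\ \text{ and }\ hgw\notin M\qquad\text{for some }M\in\{M_k,M_k'\}\text{ and }w\in W_k.
\end{equation}

Let $g\ne1$. If $\chi(g)\ne0$, replace $g$ by a power $g^{2^i}$ so that $\chi(g)\in P_j$, where $j$ is not the level of any of our markers. Take $k\ge|g|$. Given $h$, take $M$ and $w$ from \eqref{Eq:separate}, and let $e$ be the level of $M$. If $\chi(g)=0$, then $\chi(hgw)\in P_e$, so $M$ is the only marker which could contain $hgw$. If $\chi(g)\neq0$, then $2^j\le|\chi(g)|<2^e$, so $\chi(hgw)\in P_j$. In both cases $\phi(hw)=1$ and $\phi(hgw)=0$. Thus $\phi$ detects $g$.
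\end{proof}

\subsection{Finite extensions and regular trees}

\begin{lem}\label{Lem:finiteindex}
Let $N\le H\le G$ be subgroups of finite index in a finitely generated group $G$, with $N$ normal in $G$. Given a strongly aperiodic coloring $\phi$ of $H$, extend it to $G$ by a constant and put $\Phi(g)=(Ng,\phi(g))$. Then $\Phi$ is strongly aperiodic, and $b_\Phi(n)\le C\,b_\phi(Cn)$ for $n\ge1$, with $C$ independent of $\phi$.
\end{lem}

\begin{proof}
Write elements of $G$ as $hr$, with $h\in H$ and $r$ in a fixed finite transversal. The set $H\cap r\B_n$ lies in the $Cn$-ball of $H$. So the colored $n$-ball at $hr$ is determined by $Nhr$ and the colored $Cn$-ball of $\phi$ at $h$. This gives the bound.

The first coordinate detects every $g\notin N$. Let $1\ne g\in N$ and put $g_r=rgr^{-1}\in H$. There is $w$ in a fixed finite set with $\phi(hg_rw)\ne\phi(hw)$. Then $\Phi(hr\cdot g\cdot r^{-1}w)\ne\Phi(hr\cdot r^{-1}w)$.
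\end{proof}

\begin{cor}\label{Cor:virtual}
Suppose that $G$ is not virtually cyclic and has a finite index subgroup which admits cut-offs. Then Theorem~\ref{Thm:tree} holds with $G$ in place of $T$.
\end{cor}

\begin{proof}
Proposition~\ref{Prop:superlinear} shows that (1) implies (2). Conversely, Proposition~\ref{Prop:construction} and Lemma~\ref{Lem:finiteindex} give strongly aperiodic colorings of complexity at most $C'n\,\omega(Cn)$. The constants and the alphabet do not depend on $\omega$. If $f(n)/n\to\infty$, this bound is eventually at most $f(n)$ when $\omega$ grows slowly enough.

Finally, take any coloring in a minimal nonempty closed invariant subset of the hull. It is uniformly recurrent and strongly aperiodic, and its complexity is no larger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:tree}]
By Proposition~\ref{Prop:superlinear}, (1) implies (2). For the converse, view $T$ as the Cayley graph of the free product $G$ of $d$ copies of $\Z/2\Z$. The kernel $H=N$ of $G\to(\Z/2\Z)^d$ is free, so Example~\ref{Ex:free} and Corollary~\ref{Cor:virtual} provide a coloring $\Phi$ of $G$ with the required properties.

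It remains to allow all automorphisms of $T$. In each coloring of the $G$-hull of $\Phi$, the first coordinates at the two ends of an edge determine the generator labeling that edge. A color-preserving automorphism of such a coloring therefore preserves labels. So it is a left translation, and hence trivial. Since vertex stabilizers in $\Aut(T)$ are compact and $G$ is transitive, every coloring in the $\Aut(T)$-hull is the image under an automorphism of one in the $G$-hull. Thus $\Phi$ is strongly aperiodic on $T$. Allowing more equivalences of balls preserves uniform recurrence and does not increase the complexity.
\end{proof}

\subsection{Direct products}
However many factors there are, one extra power of $n$ is enough.

\begin{prop}\label{Prop:productupper}
Let $r\ge2$ and let $H_1,\dots,H_r$ admit cut-offs. There is a constant $C$ such that, for every $\omega$ as in Proposition~\ref{Prop:construction}, the group $H_1\times\dots\times H_r$ has a strongly aperiodic coloring $\Phi$ with $b_\Phi(n)\le Cn^2\omega(n)^3$ for all $n\ge1$.
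\end{prop}

\begin{proof}
Use the generating set whose balls are products of balls. Carry out the proof of Proposition~\ref{Prop:construction} in each factor. Let $\phi,\chi,D,L$ refer to $H_1$, and put $K=H_2\times\dots\times H_r$. List as $\psi_1,\psi_2,\dots$ the indicator functions of all the markers chosen in $H_2,\dots,H_r$, regarded as functions on $K$.

By Lemma~\ref{Lem:marker}(1), $\psi_j$ has a finite number $q_j$ of translates. The functions $\psi_j$ together have $O(n\,\omega(n))$ colored $n$-balls. Indeed, in each factor a low marker of level $e$ contributes at most $2^{e+1}\omega(n)$, and these levels are distinct with $2^e=O(n)$. By Lemma~\ref{Lem:marker}(2), the high markers contribute only the empty set and the $O(n)$ level sets in $\B_n$ of the map to $\Z$.

Choose $d_1<d_2<\cdots$ so that $\omega(n)\ge q_1\cdots q_j$ whenever $16Dn>2^{d_j}$. Define
\[
\Phi(h,\kappa)=\begin{cases}(\phi(h),\psi_j(\kappa))&\text{if }\chi(h)\in P_{d_j},\\(\phi(h),0)&\text{if $\chi(h)$ lies in no }P_{d_j}.\end{cases}
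\]
The colored $n$-ball at $(h,\kappa)$ is determined by three pieces of data:
\begin{itemize}
\item the data used to count the colored balls of $\phi$, which include $\chi(h)\bmod L$;
\item the translates $\psi_j^\kappa$ for which $2^{d_j}<L$;
\item the pattern on $\kappa\B_n$ over the multiple of $L$ in $\chi(h\B_n)$, if there is one, which is zero or a colored $n$-ball of some $\psi_j$.
\end{itemize}
These take $O(n\,\omega(n))$, at most $\omega(n)$, and $O(n\,\omega(n))$ values respectively.

The first coordinate of $\Phi$ detects every element outside $K$. Let $1\ne g\in K$, and apply \eqref{Eq:separate} to a nontrivial coordinate of $g$. For each $\kappa$ we get $\psi_j(\kappa gw)\ne\psi_j(\kappa w)$, with $j$ and $w$ in finite sets depending only on $g$. For each $h$ there is $u\in H_1$, of length bounded in terms of $j$, with $\chi(hu)\in P_{d_j}$. Then $\Phi(hu,\kappa gw)\ne\Phi(hu,\kappa w)$, so $\Phi$ detects $g$.
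\end{proof}

\section{Quotient graphs of colorings of linear complexity}\label{Sec:linear}

In this section we prove Theorem~\ref{Thm:linear} using a tower of double covers with two base points. Seen from the first point $o_j$ the graphs are long and thin, which keeps the complexity linear. Seen from the second point $p_j$ they converge to $T$. Towers of graphs which converge to a tree at one base point, but not at typical ones, also appear in \cite{BG}.

\begin{lem}\label{Lem:tower}
There are double covers of connected graphs $K_{d,d}=X_0\leftarrow X_1\leftarrow\cdots$ and vertices $o_j,p_j\in VX_j$, lying over $o_{j-1},p_{j-1}$, with the following properties.
\begin{enumerate}
\item The other lift $o'_{j+1}$ of $o_j$ satisfies $\dd(o_{j+1},o'_{j+1})>2^j$.
\item $\dd(o_j,p_j)\to\infty$.
\item For every $\ell$ there is $j$ such that $\B_\ell(p_j)$ spans a tree in $X_j$.
\end{enumerate}
\end{lem}

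\begin{proof}
We choose an edge $\varepsilon_j$ of each $X_j$. The graph $X_{j+1}$ consists of two copies, or sheets, of $X_j-\varepsilon_j$, joined crosswise by two lifts of $\varepsilon_j$. It is connected, because a $d$-regular bipartite finite graph has no bridge. Let $o_{j+1}$ be the lift of $o_j$ in the first sheet, and put $a_j=\dd(o_j,\varepsilon_j)$.

If $x'$ is the lift of $x\in VX_j$ in the second sheet, every path from $o_{j+1}$ to $x'$ crosses a lift of $\varepsilon_j$. Therefore
\begin{equation}\label{Eq:far}
\dd(o_{j+1},x')\ge a_j+1+\dd(x,\varepsilon_j)\ge2a_j+1-\dd(o_j,x).
\end{equation}

Start with $p_0=o_0$ and an edge $\varepsilon_0$ with $a_0=1$. Let $\ell_1,\ell_2,\dots$ list each positive integer infinitely often. There will be exceptional steps $j_1<j_2<\cdots$, and all other steps are ordinary.

At an ordinary step $j$, let $p_{j+1}$ be a lift of $p_j$ with $\dd(o_{j+1},p_{j+1})=\dd(o_j,p_j)$, obtained by lifting a geodesic. Let $\varepsilon_{j+1}$ be an edge at $o'_{j+1}$. By \eqref{Eq:far}, $a_{j+1}\ge2a_j$.

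The distance $\dd(o_j,p_j)$ keeps a constant value $\delta_k$ during the run of ordinary steps preceding $j_k$. So we can choose $j_k$ large enough that $\delta_k+\ell_k\le2^{j_k-k}$. At the step $j=j_k$, let $p_{j+1}$ be the lift of $p_j$ in the second sheet. Let $Y$ be the subgraph spanned by $\B_{\ell_k}(p_{j+1})$. If $Y$ is a tree, let $\varepsilon_{j+1}$ be any edge of $Y$. Otherwise, take a spanning tree of $Y$ made of geodesics from $p_{j+1}$, and let $\varepsilon_{j+1}$ be an edge of $Y$ outside it. By \eqref{Eq:far},
\[
a_{j+1}\ge2a_j-\delta_k-\ell_k,\qquad\text{so}\qquad\frac{a_{j+1}}{2^{j+1}}\ge\frac{a_j}{2^j}-\frac1{2^{k+1}}.
\]
Summing these losses gives $a_j\ge2^{j-1}$ for all $j$. Now (1) follows from \eqref{Eq:far}. So does (2), since $\delta_{k+1}\ge2^{j_k}-\delta_k\ge2^{j_k-1}$.

For (3), fix $\ell$. The number of vertices of $\B_{\ell+1}(p_j)$ is bounded and non-decreasing in $j$. Suppose that $j=j_k$, $\ell_k=\ell$ and $Y$ is not a tree. An endpoint of $\varepsilon_{j+1}$ is reached from $p_{j+1}$ by two paths of length at most $\ell+1$, one avoiding $\varepsilon_{j+1}$ and one crossing it once. Both lifts of this endpoint therefore lie in $\B_{\ell+1}(p_{j+2})$, and the number of vertices increases strictly. This happens only finitely often, so $Y$ is a tree for some $k$ with $\ell_k=\ell$.
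\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:linear}]
Fix $v_0\in VT$ and compatible covering maps $\pi_j:T\to X_j$ with $\pi_j(v_0)=p_j$. Let $\lambda(v)$ be the number of $j\ge0$ with $\pi_j(v)=o_j$. It is finite by Lemma~\ref{Lem:tower}(2). For $i\ge1$ we have $\lambda(v)=i$ exactly when $\pi_i(v)=o_i'$. Put
\[
\phi(v)=\bigl(\pi_0(v),\ \lambda(v)\bmod2\bigr).
\]
If $\pi_j(v)\ne o_j$, then $\pi_j(v)$ determines $\phi(v)$. A given ball contains no vertex over $o_j$ when $j$ is large. Its colors are then repeated under the cocompact group of deck transformations of $\pi_j$. So $\phi$ is uniformly recurrent.

Given $n\ge1$, let $j$ be least with $2^j\ge2n$. Suppose $u,v$ lie over $o_j$ and $i=\lambda(u)<\lambda(v)$. Then $i>j$, $\pi_i(u)=o_i'$ and $\pi_i(v)=o_i$, so $\dd(u,v)>2^{i-1}\ge2n$. Thus all vertices over $o_j$ in an $n$-ball have the same color. A colored $n$-ball is therefore determined by one bit and the image of its center in $X_j$. This gives $b_\phi(n)\le2\cdot2d\cdot2^j\le16dn$.

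Let $\gamma\in\Aut(T)$ preserve $\phi$. Then $\pi_0\gamma=\pi_0$. If $\pi_j\gamma=\pi_j$, then $\pi_{j+1}\gamma$ is either $\pi_{j+1}$ or its composition with the exchange of sheets. In the second case $\gamma$ sends a vertex with $\lambda=j+2$ to one with $\lambda=j+1$, which is impossible. Hence $\pi_j\gamma=\pi_j$ for all $j$. By Lemma~\ref{Lem:tower}(3), each ball $\B_\ell(v_0)$ is mapped injectively by some $\pi_j$. So $\gamma$ is the identity, and the quotient graph is $T$.

By compactness, distinct vertices now have inequivalent balls of all large radii. Every colored ball at $v_0$ recurs at another vertex, so $[\B_n(v_0)]$ is special for infinitely many $n$. For each $r$, Lemma~\ref{Lem:wave} then yields a difference $b_\phi(m+1)-b_\phi(m)\ge|\B_r(v_0)|/(2r+1)$. These numbers are unbounded.
\end{proof}

\section{Colorings of special groups}\label{Sec:special}

It remains to find cut-offs in groups which are not free. Let $\Gamma$ be a finite simple graph. The right-angled Artin group $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. It is torsion-free and residually finite. The graph $\Gamma$ is a \emph{join} if its complement is disconnected, and then $A_\Gamma=A_{\Gamma_1}\times A_{\Gamma_2}$ for two smaller graphs. We write $A_{\operatorname{lk}v}$ for the subgroup generated by the neighbors of $v$.

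\subsection{Cut-offs in right-angled Artin groups}
Call $H\le A_\Gamma$ \emph{full} if it is not conjugate into $A_{\Gamma-v}$ for any vertex $v$. We let $A_\Gamma$ act on a chain of overlapping intervals that follows a reduced word. This idea is taken from the construction of faithful actions in dimension one \cite{BKK,Sa}. Here the chain must also be periodic and visit every generator.

\begin{lem}\label{Lem:line}
Suppose that $\Gamma$ has at least two vertices and is not a join. Let $H\le A_\Gamma$ be finitely generated and full. After replacing $H$ by a conjugate, there are an integer $R\ge1$ and a right action of $A_\Gamma$ on $\Z$ such that:
\begin{enumerate}
\item the action commutes with translation by $R$, and each generator moves each point by at most $R$;
\item for each vertex $v$, every orbit of $A_{\operatorname{lk}v}$ has diameter at most $R$;
\item some element of $H$ sends $0$ to $R$.
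\end{enumerate}
\end{lem}

\begin{proof}
For each $v$, the group $A_\Gamma$ is an HNN extension of $A_{\Gamma-v}$ with stable letter $v$. Since $H$ is full, it fixes no vertex of the Bass--Serre tree. Being finitely generated, it contains an element which is hyperbolic on this tree \cite[\S I.6.5]{Se}. By a theorem of Clay and Uyanik \cite[Theorem~5.1]{CU}, a group which acts on finitely many trees, with a hyperbolic element on each, has an element hyperbolic on all of them. So there is $g\in H$ no conjugate of which lies in any $A_{\Gamma-v}$.

After conjugating, write $g=v_0^{m_0}\cdots v_{l-1}^{m_{l-1}}$, with $m_i\ne0$ and with $l$ least possible in the conjugacy class. Every vertex occurs among the $v_i$. Extend $(v_i,m_i)$ to $i\in\Z$ with period $l$.

Call an increasing sequence of indices a \emph{chain} if the letters at consecutive terms are not adjacent in $\Gamma$. Equal letters count as not adjacent. The complement of $\Gamma$ is connected, so for some $k\ge1$ there is a chain from $0$ to $kl$ which carries every letter. Enlarge it to a maximal chain $0=i_0<i_1<\dots<i_p=kl$. Extend this by $i_{j+p}=i_j+kl$, and put $u_j=v_{i_j}$. By maximality,
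\begin{equation}\label{Eq:chain}
v_i\notin\{u_j,u_{j+1}\}\qquad\text{for }i_j<i<i_{j+1}.
\end{equation}

We claim that $u_j\ne u_{j+1}$. Otherwise $i_{j+1}-i_j\le l$ by \eqref{Eq:chain}, and by maximality all letters in between are adjacent to $u_j$. If $i_{j+1}-i_j=l$, then $u_j$ is adjacent to every other vertex and $\Gamma$ is a join. If $i_{j+1}-i_j<l$, the two powers of $u_j$ can be merged in a cyclic permutation of $g$, against the minimality of $l$. This proves the claim.

Let $q=\max|m_i|$, $R=pq$ and $I_j=[jq,(j+1)q]\cap\Z$. Since $m_{i_j}\not\equiv0\pmod{q+1}$, there is a $(q+1)$-cycle $\tau_j$ on $I_j$ whose $m_{i_j}$-th power sends $jq$ to $(j+1)q$. Choose these cycles with period $p$ in $j$. Let a vertex $v$ act as the product of the $\tau_j$ with $u_j=v$.

Only consecutive intervals meet, and consecutive letters $u_j$ are distinct and not adjacent. So the cycles of one vertex are disjoint, and adjacent vertices have disjoint supports. We obtain an action of $A_\Gamma$ satisfying (1).

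A neighbor of $v$ fixes pointwise each $I_j$ with $u_j=v$, and it preserves each gap between such intervals. These intervals recur with period $R$, which proves (2).

Finally, apply $g^k=v_0^{m_0}\cdots v_{kl-1}^{m_{kl-1}}$ to $0$. The factor of index $i_j$ moves $jq$ to $(j+1)q$. By \eqref{Eq:chain}, the factors strictly between $i_j$ and $i_{j+1}$ fix $(j+1)q$. Hence $0\cdot g^k=R$.
\end{proof}

\begin{prop}\label{Prop:raag}
If $\Gamma$ is nonempty and not a join, then every finitely generated full subgroup $H\le A_\Gamma$ has a finite index subgroup which admits cut-offs.
\end{prop}

\begin{proof}
If $\Gamma$ is a single vertex, then $H\cong\Z$ and Example~\ref{Ex:free} applies. Otherwise take the action of Lemma~\ref{Lem:line}. Let $H_0$ be the stabilizer in $H$ of $0\in\Z/R\Z$. By (1) and (3), $\chi(h)=(0\cdot h)/R$ is an epimorphism $H_0\to\Z$.

Let $\mu_v(y)$ be the least point of the orbit of $y\in\Z$ under $A_{\operatorname{lk}v}$. It exists by (2). Given $J\subset\Z$, put
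\[
\gamma(y,v)=\begin{cases}v&\text{if }\lfloor\mu_v(y)/R\rfloor\in J,\\1&\text{otherwise,}\end{cases}
\]
and let $v$ permute $\Z\times A_\Gamma$ by $(y,a)\cdot v=(y\cdot v,\,a\gamma(y,v))$.

If $u$ and $v$ are adjacent, then $\gamma(y\cdot u,v)=\gamma(y,v)$ and $\gamma(y\cdot v,u)=\gamma(y,u)$. These two elements of $A_\Gamma$ commute, so the permutations of $u$ and $v$ commute. We therefore have an action of $A_\Gamma$, of the form $(y,a)\cdot g=(y\cdot g,\,a\gamma(y,g))$. Define
\[
c_J(t,h)=\gamma(Rt,h)\qquad(t\in\Z,\ h\in H_0).
\]
Property (C1) is the action law. Property (C2) follows from $\mu_v(y+R)=\mu_v(y)+R$.

For (C3), write $1\ne h\in H_0$ as a word of length $\lambda\le C|h|$ in the vertices and their inverses, where $C$ is a fixed integer. Starting from $Rt$, this word visits only points within $R\lambda$ of $Rt$. So $|\chi(h)|\le\lambda$, and all the integers $\lfloor\mu_v(y)/R\rfloor$ that arise lie within $\lambda+1$ of $t$. If they all lie in $J$, every letter is kept and $c_J(t,h)=h$. If none does, $c_J(t,h)=1$. Thus $H_0$ admits cut-offs with $A=A_\Gamma$ and $D=C+1$.
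\end{proof}

\subsection{The dichotomy}
Let $\widetilde S_\Gamma$ be the universal cover of the Salvetti complex of $A_\Gamma$. It is a CAT(0) cube complex with vertex set $A_\Gamma$. A subgroup of $A_\Gamma$ is \emph{convex cocompact} if it acts cocompactly on a nonempty convex subcomplex of $\widetilde S_\Gamma$. Such a subgroup is finitely generated.

Haglund and Wise \cite{HW} proved that a compact special cube complex has a finite cover which maps to a Salvetti complex by a local isometry. Hence every virtually compact special group has a finite index subgroup which is convex cocompact in some $A_\Gamma$.

\begin{lem}\label{Lem:decomposition}
A convex cocompact subgroup $H\le A_\Gamma$ has a finite index subgroup $H_1\times\dots\times H_r$, $r\ge0$, in which every $H_i$ admits cut-offs.
\end{lem}

\begin{proof}
We use induction on the number of vertices. The empty graph gives $r=0$. Let $H$ act cocompactly on the convex subcomplex $Y$.

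If $H$ is not full, we may assume $H\le A_{\Gamma-v}$. The combinatorial nearest point projection onto the convex subcomplex $\widetilde S_{\Gamma-v}$ is $H$-equivariant, and it takes convex subcomplexes to convex subcomplexes. So $H$ is convex cocompact in $A_{\Gamma-v}$, and induction applies.

If $\Gamma$ is a join, then $\widetilde S_\Gamma=\widetilde S_{\Gamma_1}\times\widetilde S_{\Gamma_2}$, and $Y=Y_1\times Y_2$ by convexity. Put $K_i=H\cap A_{\Gamma_i}$, and let $y$ be a vertex of $Y_2$. An element of $H$ taking one vertex of $Y_1\times\{y\}$ to another lies in $K_1$. Hence $K_1$ acts cocompactly on $Y_1$, and likewise $K_2$ on $Y_2$. So $K_1\times K_2$ has finite index in $H$, and induction applies to both factors.

In the remaining case, use Proposition~\ref{Prop:raag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:special}]
By Lemma~\ref{Lem:decomposition}, $G$ has a finite index subgroup $H_1\times\dots\times H_r$, with $r\ge1$, whose factors admit cut-offs. Each factor is infinite.

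In case (1) we must have $r=1$, and Corollary~\ref{Cor:virtual} applies.

In case (2), both infinite direct factors contain elements of infinite order, because $G$ is virtually torsion-free. Theorem~\ref{Thm:product} gives the lower bound. By Corollary~\ref{Cor:virtual} this forces $r\ge2$. Proposition~\ref{Prop:productupper} and Lemma~\ref{Lem:finiteindex}, with $\omega$ growing slowly enough, give the upper bound. Passing to a minimal subset of the hull makes the coloring uniformly recurrent.
\end{proof}

\end{document}
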